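\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.5ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bw}{bw}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\title{\bf Optimal Tree-Decompositions with\\ Bags of Bounded Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrey, Hickingbotham, Hodor and Wood proved that the bags of a minimum-width tree-decomposition of a planar graph can be chosen to have pathwidth at most 3. We show that they can be chosen to have, in addition, bandwidth at most 4 and maximum degree at most 5. None of these three constants can be lowered. For graphs of Euler genus $g$ we obtain bags of bandwidth $O(g)$, which is the optimal order and is new even for pathwidth. Finally, we prove that a minor-closed class admits minimum-width tree-decompositions with bags of bounded bandwidth if and only if it omits some graph obtained from a planar graph by duplicating one vertex.
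\end{abstract}

\section{Introduction}

A tree-decomposition of minimum width keeps its bags as small as possible. This paper asks how simple the subgraphs induced by the bags can be made at the same time.

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and \emph{bags} $B_x\subseteq V(G)$, for $x\in V(T)$, such that each edge of $G$ lies within a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is the size of a largest bag minus 1. It is \emph{optimal} if its width is the least possible, namely the \emph{treewidth} $\tw(G)$. Requiring $T$ to be a path gives the \emph{pathwidth} $\pw(G)$. The \emph{bandwidth} $\bw(G)$ is the least $b$ for which the vertices can be placed at distinct integers with adjacent vertices at most $b$ apart. Writing $\Delta$ for maximum degree, we have
\[\tw(G)\leq\pw(G)\leq\bw(G)\qquad\text{and}\qquad\Delta(G)\leq2\bw(G).\]
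Stars show that bounded bandwidth is strictly stronger than bounded pathwidth. A parameter of a bag $B$ always refers to the induced subgraph $G[B]$.

Liu, Norin and Wood~\cite{LNW} studied these parameters on bags of unrestricted size. They found tree-decompositions with bags of bandwidth at most 3 in planar graphs, and of bandwidth $O(g)$ in graphs of Euler genus $g$. Hendrey and Wood~\cite{HW} added the requirement that the width be optimal, and obtained bags of bounded treewidth in every proper minor-closed class. Hendrey, Hickingbotham, Hodor and Wood~\cite{HHHW} then obtained optimal tree-decompositions of planar graphs with bags of pathwidth at most 3. Their bags may be arbitrarily large wheels, so neither the degree nor the bandwidth is bounded. Our main result controls both.

\begin{thm}\label{planar}
Every planar graph $G$ has an optimal tree-decomposition in which each bag $B$ satisfies
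\[\pw(G[B])\leq3,\qquad\bw(G[B])\leq4,\qquad\Delta(G[B])\leq5.\]
\end{thm}

Each of the three bounds is best possible on its own. For pathwidth, take $K_4$. For maximum degree, take the icosahedron, since every tree-decomposition has a bag containing a vertex and all its neighbours. For bandwidth, we construct a planar graph in which every optimal tree-decomposition has a bag of bandwidth at least 4 (Theorem~\ref{lower}). So insisting on optimal width raises the bound of~\cite{LNW} by exactly 1.

We next turn to surfaces. For optimal tree-decompositions of graphs of Euler genus $g$, the known bounds on the bags are treewidth $O(g)$~\cite{HW}, and pathwidth at most an unspecified function of $g$~\cite{HHHW}. We obtain a linear bound on the bandwidth, and hence on the pathwidth.

\begin{thm}\label{genus}
Every graph of Euler genus $g$ has an optimal tree-decomposition in which each bag has bandwidth at most $14g+20$.
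\end{thm}

Linear growth is necessary, even for the treewidth of bags of unrestricted size~\cite{LNW}.

Our last result determines how far such theorems extend. Call a graph \emph{twin-planar} if it arises from a planar graph by choosing a vertex $z$ and adding a new vertex with the same neighbourhood as $z$.

\begin{thm}\label{classes}
The following are equivalent for a minor-closed class $\GG$.
\begin{enumerate}[(1)]
\item The graphs in $\GG$ have optimal tree-decompositions with bags of bounded bandwidth.
\item The graphs in $\GG$ have optimal tree-decompositions with bags of bounded maximum degree.
\item Some twin-planar graph is not in $\GG$.
\end{enumerate}
\end{thm}

The most general pathwidth result in~\cite{HHHW} is for classes that exclude a \emph{double-apex-forest}, that is, a graph with two non-adjacent vertices whose deletion leaves a forest. A forest with a universal vertex added is planar, so each double-apex-forest is a subgraph of a twin-planar graph. Thus Theorem~\ref{classes} reaches a stronger conclusion from a weaker hypothesis. It also contrasts with the case of unrestricted width, where bags of bounded bandwidth exist exactly when some apex graph is excluded~\cite{LNW}.\footnote{A graph is \emph{apex} if deleting some vertex makes it planar. The two conditions do differ. Every non-planar minor of a twin-planar graph becomes planar when two suitable vertices are identified, and this fails for a large grid with a universal vertex added.}

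The proofs in~\cite{HHHW} analyse tree-decompositions whose bags cannot be split any further. Such bags can have large degree, so we must choose the decomposition more carefully. For Theorem~\ref{planar}, we build it one bag at a time, and use a haven to locate a bag that forces no large degree later on (Section~\ref{sec:planar}). For Theorems~\ref{genus} and~\ref{classes}, we minimise with respect to slightly perturbed vertex weights (Sections~\ref{sec:td} and~\ref{sec:ext}).

One question suggested by our lower bound is the following. Is there a constant $c$ such that every planar graph $G$ has a tree-decomposition of width at most $\tw(G)+c$ with bags of bandwidth at most 3?

\section{Preliminaries}

Graphs are finite and simple. We often identify components, paths and cycles with their vertex sets, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. The set of vertices outside $X$ with a neighbour in $X$ is $N(X)$. We say that $X$ \emph{dominates} $L$ if $L\subseteq N(X)$; note that $X$ and $L$ are then disjoint. A component of $G-S$ is \emph{full} if it dominates $S$. Two sets \emph{touch} if they intersect or are joined by an edge. A \emph{separation} of $G$ is a pair $(A_1,A_2)$ of vertex sets with $G=G[A_1]\cup G[A_2]$.

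The following observation is folklore.

\begin{lem}\label{bfs}
If $|N(Z)|\leq m$ for every connected set $Z$ in a graph $G$ (equivalently, if $G$ has no $K_{1,m+1}$ minor), then $\bw(G)\leq m$.
\end{lem}
\begin{proof}
We may assume that $G$ is connected. Let $v_1,v_2,\dots$ be a breadth-first search order. Each set $\{v_1,\dots,v_i\}$ is connected, and its neighbours are the vertices that immediately follow it. So $v_i$ has no neighbour beyond $v_{i+m}$.
\end{proof}

\section{Tree-Decompositions}\label{sec:td}

This section recalls the facts that we need about minimal tree-decompositions, and then derives a weighted version of one of them.

A set $B\subseteq V(G)$ is a \emph{potential maximal clique}, or \emph{PMC}, if
\begin{enumerate}[(P1)]
\item any two vertices of $B$ are joined by a path with no internal vertex in $B$, and
\item no component of $G-B$ is full.
\end{enumerate}
This description is due to Bouchitt\'e and Todinca~\cite{BT}. Following~\cite{HW}, a tree-decomposition $\DD'$ \emph{refines} $\DD$ if each bag of $\DD'$ lies in a bag of $\DD$. We call $\DD$ \emph{refined} if none of its bags contains another, and $\DD$ refines every tree-decomposition that refines it. Every tree-decomposition can be refined until it has this property.

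\begin{lem}[{\cite[Section~3]{HHHW}}]\label{refined}
Every bag of a refined tree-decomposition is a PMC.
\end{lem}

For a PMC $B$ and $c\in B$, let $Y_c$ be the union of $\{c\}$ and the components of $G-B$ that contain a neighbour of $c$. These sets also play a central role in~\cite{HHHW}. The next lemma is immediate from (P1) and (P2).

\begin{lem}\label{second}
Let $B$ be a PMC and $D$ a component of $G-B$. Then $B\neq N(D)$. For each $c\in B\setminus N(D)$, the set $Y_c$ is connected, is disjoint from $D$, and dominates $B-c$. In particular, $G-N(D)$ has a second full component, which contains $B\setminus N(D)$.
\end{lem}

\begin{lem}\label{next}
Let $D$ be a full component of $G-S$. Let $\DD$ be a tree-decomposition of $G$ of width at most $|S|$ with a bag containing $S$. Then there is $u\in D$ such that $S+u$ is a bag of $\DD$ and no component of $D-u$ dominates $S$.
\end{lem}
\begin{proof}
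Restrict $\DD$ to $S\cup D$, view it as a tree-decomposition of $G[S\cup D]$ with $S$ made into a clique, and refine it. Some bag contains $S$. By (P2) this bag is not $S$, so it is $S+u$ with $u\in D$. Every component of $D-u$ contains a neighbour of $u$, so by (P2) it does not dominate $S$.
\end{proof}

Hendrey and Wood proved the following for atomic tree-decompositions, which go back to Thomas~\cite{Thomas}.

\begin{lem}[{\cite[Lemmas~5, 6 and~12]{HW}}]\label{atomic}
Every graph has an optimal refined tree-decomposition such that, for every bag $B$ and every separation $(A_1,A_2)$,
\begin{equation}\label{irr}
\min\{|B\setminus A_1|,\,|B\setminus A_2|\}\leq|(A_1\cap A_2)\setminus B|.
\end{equation}
\end{lem}

We strengthen this by breaking ties according to a given vertex ordering. The proof uses the standard device of representing weights by cliques (see~\cite{MPW} for example).

\begin{lem}\label{ordered}
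For every ordering $v_1,\dots,v_n$ of $V(G)$, there is an optimal tree-decomposition of $G$ in which every bag $B$ is a PMC, satisfies \eqref{irr} for every separation, and has the following property:
\begin{enumerate}[label=$(\ast)$]
\item if $a,b\in B$ both come after a vertex $v$, then some $a$--$b$ path has no internal vertex in $B+v$.
\end{enumerate}
\end{lem}
\begin{proof}
Give $v_i$ the weight $\omega(v_i):=n^2+i$. Then $|X|<|Y|$ implies $\omega(X)<\omega(Y)$ for all $X,Y\subseteq V(G)$. Form $G^*$ by replacing each vertex $v$ by a clique $K_v$ of size $\omega(v)$, and each edge $vw$ by all edges between $K_v$ and $K_w$. Apply Lemma~\ref{atomic} to $G^*$.

If a bag contained $x\in K_v$ but not $x'\in K_v$, then (P1) applied to $x$ would show that the component containing $x'$ is full. So every bag is a union of cliques $K_v$, and we obtain a tree-decomposition of $G$ whose bags are PMCs. Every tree-decomposition of $G$ lifts to $G^*$, so ours minimises the largest weight of a bag. It is therefore optimal.

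For each bag $B$ and separation $(A_1,A_2)$ of $G$, inequality \eqref{irr} holds with weights in place of sizes, and hence it also holds with sizes. If $v\in B$, then $(\ast)$ is (P1). If $(\ast)$ fails with $v\notin B$, then there is a separation with $A_1\cap A_2=B+v-a-b$, $B\setminus A_1=\{a\}$ and $B\setminus A_2=\{b\}$. This gives $\min\{\omega(a),\omega(b)\}\leq\omega(v)$, a contradiction.
\end{proof}

\section{Planar Graphs}\label{sec:planar}

This section proves Theorem~\ref{planar} and the matching lower bound. In Sections~\ref{sec:tri}--\ref{sec:tame}, $G$ is a 4-connected triangulation of the sphere. In particular, $G$ contains no $K_4$.

\subsection{Planar Triangulations}\label{sec:tri}

A \emph{ring} is an induced cycle of length at least 4. The \emph{sides} of a ring $C$ are the sets of vertices in its two faces. Each side is a full component of $G-C$. Indeed, the neighbours in a given side of a vertex of $C$ form a non-empty path, and these paths meet for consecutive vertices of $C$.

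Conversely, if $G-S$ has two full components, then $S$ is a ring. To see this, take an inclusion-minimal separator $C\subseteq S$. It induces a cycle~\cite[Proposition~8.2.3]{MT}, which is a ring by 4-connectivity. If $C\neq S$, then the two full components lie in the same side of $C$, and with the other side they give a $K_{3,3}$ minor. By Lemma~\ref{second}, it follows that $N(D)$ is a ring whenever $B$ is a PMC and $D$ is a component of $G-B$. Such a component exists, since $G$ is not complete.

A \emph{theta} is a union of three internally disjoint paths with the same ends, each of length at least 2. An \emph{elongated prism} consists of two disjoint triangles joined by three disjoint paths. A \emph{partial wheel} is a PMC consisting of a ring and one more vertex. The next lemma is a variant of the description of bags in~\cite[Section~4.1]{HHHW}; see also~\cite{GKTZ}. We prove the form that we need.

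\begin{lem}\label{shape}
Let $B$ be a PMC, let $S=N(D)$ for a component $D$ of $G-B$, and let $A:=S\cap N(B\setminus S)$.
\begin{enumerate}[(a)]
\item The set $B\setminus S$ induces a path, and the neighbours in $S$ of any proper subpath form a clique. The set $A$ is not a clique, and any two non-adjacent vertices of $A$ are joined by a path with interior $B\setminus S$.
\item If $A\subseteq\{a,v,b\}$ for a subpath $avb$ of $S$, then $B-v$ is a ring.
\item Either $B$ is a partial wheel, or $G[B]$ is a minor of an elongated prism and has maximum degree 3.
\end{enumerate}
\end{lem}
\begin{proof}
Call a path an \emph{ear} if its ends are non-adjacent vertices of $S$ and its interior lies in $B\setminus S$. Suppose there is no ear. Then for a component $Z$ of $G[B\setminus S]$, the set $Q:=S\cap N(Z)$ is a clique. Pick $u\in Z$ and $s\in S\setminus Q$. By (P1), both have neighbours in one component of $G-B$, so they lie on a ring in $G[B]$. Both $u$--$s$ paths in this ring pass through $Q$, giving two non-adjacent vertices of $Q$. This contradiction shows that an ear exists.

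For any ear $P$, the graph $S\cup P$ is a theta. A vertex of $B$ in the face bounded by two of its paths would be separated by those paths from the interior of the third, contrary to (P1). So every ear has interior $B\setminus S$. The interior of a shortest ear is an induced path, and (a) follows. In (b) we have $a,b\in A$. Each has just one neighbour in $B\setminus S$, since otherwise there is a shorter ear. This proves (b).

For (c), let $p_1\dots p_m$ be the path $G[B\setminus S]$. We may assume that $m\geq2$. Let $Q_1$ and $Q_2$ be the sets of neighbours in $S$ of $p_1\dots p_{m-1}$ and of $p_2\dots p_m$. They are cliques with union $A$. If they intersect, then (b) applies. Otherwise the only edges between the path and $S$ join $p_1$ to $Q_1$ and $p_m$ to $Q_2$. Then $G[B]$ has maximum degree 3, and is obtained from an elongated prism by contracting at most one edge of each triangle.
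\end{proof}

A vertex outside a ring $C$ \emph{splits} $C$ if it has two non-adjacent neighbours in $C$.

\begin{cor}\label{split}
For a vertex $u$ in a side $D$ of a ring $C$, the following are equivalent: $u$ splits $C$; no component of $D-u$ dominates $C$; and $C+u$ is a PMC.
\end{cor}
\begin{proof}
The first statement implies the second by planarity. The second implies the third since both sides of $C$ are full. The third implies the first by Lemma~\ref{shape}(a).
\end{proof}

Call a set of vertices \emph{crowded} if it has at least six elements or contains four pairwise non-adjacent vertices. Call a PMC $B$ \emph{sparse} if no vertex of $B$ has a crowded neighbourhood in $G[B]$.

\begin{lem}\label{layout}
Every sparse PMC $B$ has pathwidth at most 3, bandwidth at most 4 and maximum degree at most 5.
\end{lem}
\begin{proof}
The degree bound holds by definition. Partial wheels and elongated prisms become paths when two suitable vertices are deleted, so $\pw(G[B])\leq3$, as in~\cite{HHHW}.

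Consider a connected set in an elongated prism. If it meets at most one triangle, it has at most three neighbours. If it meets both, then it contains one of the three paths, and has at most two neighbours on each of the others. By Lemma~\ref{bfs}, minors of elongated prisms have bandwidth at most 4.

It remains to lay out a partial wheel $B=C+u$. If $u$ dominates $C$, then $|B|\leq6$, and we put two non-adjacent vertices first and last. Otherwise, walk around $C$ from a non-neighbour of $u$. On meeting a neighbour of $u$ that is not yet covered, cover it by the edge to its successor. The edges chosen are disjoint and their first vertices are pairwise non-adjacent. So there are at most three of them, and there are at least two since $u$ splits $C$. Name them $a_1b_1,a_2b_2,a_3b_3$ in cyclic order, omitting $a_2b_2$ if there are only two. Place
\[a_2,\ b_2,\ b_1,\ a_3,\ u,\ a_1,\ b_3\qquad\text{at}\qquad1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7.\]
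Deleting the chosen edges cuts $C$ into arcs. Take the internal vertices of the arc between $a_1$ and $b_3$ alternately from its two ends, starting next to $a_1$, and place them at $10,11,14,15,\dots$. Each other arc has its ends at positions $p<p'\leq4$. Take its internal vertices alternately, starting next to the end at $p'$, and place them at $p'-4,\,p-4,\,p'-8,\,p-8,\dots$. All positions are distinct, and adjacent vertices are at most 4 apart.
\end{proof}

\subsection{Obstructions}

Putting a set $X$ into one bag can force another bag to be non-sparse. The following definition describes how this happens. An \emph{$X$-obstruction} is a non-empty set $W\subseteq V(G)$, possibly meeting $X$, such that $N(w)\cap(X\cup W)$ is crowded for every $w\in W$. We use the following fact without further mention. If $W$ is an $X$-obstruction and a face of a cycle $C$ meets $W$ but not $X$, then the part of $W$ in that face is a $C$-obstruction.

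\begin{lem}\label{twopaths}
Let $P_1$ and $P_2$ be subpaths of a cycle $C$ that together cover $V(C)$, and let $W$ be a $C$-obstruction lying in one face of $C$. Then some vertex of $W$ has two non-adjacent neighbours in $P_1$, or two non-adjacent neighbours in $P_2$.
\end{lem}
\begin{proof}
We may assume that $P_1$ and $P_2$ are disjoint, and that $J:=G[W]$ is connected. Suppose that the neighbours of each $w\in W$ in each $P_i$ form a clique, necessarily of size at most 2. Then $J$ has minimum degree at least 2.

Call the face of $J$ containing $C$ \emph{outer}. Assign the angle $180$ to each corner of the outer face. In every other face, assign $60$ to each corner if the face has length 3, and $90$ otherwise. A face of length $\ell$ receives at most $180(\ell-2)$, except that the outer face receives $360$ more. By Euler's formula, the total is at most $360(|W|-1)$.

The corners between two non-adjacent neighbours of a vertex receive at least $90$ in total. Hence a vertex $w\in W$ receives at least $360$ in each of the following cases.
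\begin{itemize}
\item It has at least two outer corners.
\item It has no outer corner. Then its neighbourhood in $J$ is crowded.
\item It has one outer corner and has neighbours in at most one of $P_1,P_2$. Then in $J$ it has four neighbours or three pairwise non-adjacent neighbours, so its other corners receive at least $180$.
\end{itemize}
Any other vertex receives at least $180+60$. So there are at least three other vertices $w_1,w_2,w_3$. Each has exactly one outer corner, and has neighbours in both $P_1$ and $P_2$.

Contract each $P_i$ to a vertex $p_i$. After relabelling, the triangle $p_1w_2p_2$ separates $w_1$ from $w_3$. Since $J$ is connected, $w_2$ has neighbours in $J$ on both sides of this triangle. Thus the edges $w_2p_1$ and $w_2p_2$ lie in distinct outer corners at $w_2$, a contradiction.
\end{proof}

\begin{cor}\label{short}
Let $W$ be a $C$-obstruction lying in one face of a cycle $C$ with $|C|\leq6$. Then $|C|=6$, and $W$ is a single vertex that dominates $C$.
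\end{cor}
\begin{proof}
We use induction on $|W|$. The case $|W|=1$ is clear. Suppose that $|W|\geq2$. By Lemma~\ref{twopaths}, some $x\in W$ has non-adjacent neighbours $s,t\in C$. The path $sxt$ cuts the face into two parts, bounded by cycles whose lengths are at least 4 and sum to $|C|+4$. By induction, one is a 6-cycle, the other is a 4-cycle $xswt$, and $W-x$ is a single vertex $y$ dominating the 6-cycle. By planarity, $N(x)\cap(C\cup W)\subseteq\{s,w,t,y\}$, which is not crowded. This is a contradiction.
\end{proof}

\subsection{Finding a Tame Bag}\label{sec:tame}

A \emph{region} is a set $U\subseteq V(G)$ such that, for every component $D$ of $G-U$, the set $N(D)$ is a ring different from $U$. These rings are the \emph{boundary rings} of $U$. The \emph{torso} $H$ of $U$ is obtained from $G[U]$ by making each boundary ring a clique. Adjacency refers to $G$ unless $H$ is specified.

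For $X\subseteq U$, the components of $H-X$ are the non-empty sets $D\cap U$, where $D$ is a component of $G-X$. Moreover, $N_H(D\cap U)=N(D)$. It follows that every PMC $B$ of $H$ is a PMC of $G$. Indeed, (P1) carries over. A full component of $G-B$ would have to avoid $U$, so $B$ would be a boundary ring; but then its other side would be a full component meeting $U$.

A set $X\subseteq U$ is \emph{safe} if it lies in a bag of some optimal tree-decomposition of $H$. It is \emph{tame in $U$} if $U$ contains no $X$-obstruction. Both properties pass to subsets of $X$. A component $D$ of $G-X$ is \emph{clear} if $D\cap U$ contains no $N(D)$-obstruction. Observe that a PMC $B\subseteq U$ is tame in $U$ if and only if it is sparse and every component of $G-B$ is clear.

The following lemma is the heart of the proof.

\begin{lem}\label{key}
If every boundary ring of a region $U$ is tame in $U$, then $U$ contains a safe PMC of $G$ that is tame in $U$.
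\end{lem}
\begin{proof}
Let $H$ be the torso and let $k:=\tw(H)+1$. We first describe how to advance from a ring by one vertex. Part (b) is a contraction argument of the kind used by Bodlaender and Koster~\cite{BK}.

\begin{clm}\label{step}
Let $C$ be a safe ring with $k-1$ vertices, and let $D$ be a side of $C$ that meets $U$.
\begin{enumerate}[(a)]
\item Some $u\in D\cap U$ splits $C$.
\item For every such $u$, the PMC $C+u$ is safe.
\item If $D$ is clear, then $u$ can be chosen so that $C+u$ is sparse and every component of $D-u$ is clear.
\end{enumerate}
\end{clm}
\begin{proof}
(a) Lemma~\ref{next}, applied in $H$, gives $u\in D\cap U$ such that no component of $D-u$ meeting $U$ dominates $C$. The neighbourhood of any other component of $D-u$ is a boundary ring through $u$, so it cannot contain the ring $C$. Now apply Corollary~\ref{split}.

(b) Let $H'$ be $H$ with $C$ made into a clique, so $\tw(H')=k-1$. For a component $E$ of $H-(C+u)$, let $H_E$ be $H[E\cup N_H(E)]$ with $N_H(E)$ made into a clique. If $u\notin N_H(E)$, then $H_E\subseteq H'$. Otherwise $E\subseteq D$, and there is a vertex $c\in C\setminus N_H(E)$. Some $u$--$c$ path in $H$ has its interior in $D\setminus E$, and contracting it shows that $H_E$ is a minor of $H'$. So each $H_E$ has a tree-decomposition of width at most $k-1$. Attach these to a new bag $C+u$.

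(c) Since $D$ is clear, every non-empty $W\subseteq D\cap U$ has a vertex whose neighbourhood in $C\cup W$ is not crowded. Deleting such vertices repeatedly, we can list $D\cap U$ as $v_1,v_2,\dots$ so that no set $N(v_i)\cap(C\cup\{v_1,\dots,v_{i-1}\})$ is crowded. Let $u$ be the first vertex in this list that splits $C$. Then $C+u$ is sparse.

Suppose that a component $E$ of $D-u$ contains an $N(E)$-obstruction $W\subseteq U$. The last vertex of $W$ in the list has a crowded neighbourhood in $(C+u)\cup W$, so it comes before $u$. Hence no vertex of $W$ splits $C$. This contradicts Lemma~\ref{twopaths} for the ring $N(E)$ and the paths $N(E)-u$ and $u$.
\end{proof}

Suppose that some boundary ring $C$ has $k-1$ vertices. It is safe, as it is a clique of $H$. Both its sides are clear, and one of them meets $U$. So Claim~\ref{step} gives the desired PMC. We may therefore assume that both sides of every $(k-1)$-vertex ring in $U$ meet $U$.

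By the duality theorem of Seymour and Thomas~\cite{ST}, $H$ has a \emph{haven} of order $k$. That is, for every $X\subseteq U$ with $|X|\leq k-1$ we can choose a component of $H-X$, so that any two chosen components touch in $H$. Let $\beta(X)$ be the component of $G-X$ containing the chosen one. Any two sets $\beta(X)$ touch in $G$.

Call a subset of $U$ \emph{central} if it meets $\beta(X)$ for every $X\subseteq U$ with $|X|\leq k-2$. Note that if $K=\beta(X)$, where $|X|\leq k-1$, then $K=\beta(N(K))$. So if in addition $|N(K)|\leq k-2$, then every central set meets $K$.

\begin{clm}\label{central}
Let $B$ be central.
\begin{enumerate}[(a)]
\item If $C$ is a cycle in $G[B]$, then the part of $B$ in one of the two closed discs bounded by $C$ is central.
\item If $G-B$ has no full component, and in particular if $B$ is the vertex set of a theta, then $|B|\geq k$.
\item If $B$ is a partial wheel $C+u$, where $C$ is a ring, then $C$ is central.
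\end{enumerate}
\end{clm}
\begin{proof}
If (a) fails, then each face of $C$ contains a set $\beta(X)$, and these two sets do not touch. If (b) fails, then $K:=\beta(B)$ has at most $k-2$ neighbours and avoids $B$.

For (c), suppose that $|X|\leq k-2$ and $K:=\beta(X)$ avoids $C$. Then $u\in K$. Let $D$ be the side of $C$ containing $u$. The set $K':=\beta(X+u)$ is contained in $K-u$, and hence in a component $E$ of $D-u$. By Corollary~\ref{split} there is $c\in C\setminus N(E)$. Take a $u$--$c$ path with no internal vertex in $B$. Apart from $u$, this path avoids $E\cup N(E)$. So its first vertex outside $K$ belongs to $X\setminus N(K')$. Thus $|N(K')|\leq k-2$, although $K'$ avoids $B$. This is a contradiction.
\end{proof}

\begin{clm}\label{theta}
Let $\Theta$ be a central theta with at most $k$ vertices, formed by paths $P_1,P_2,P_3$, where $P_1$ and $P_2$ have length at least 3. Then the face of $\Theta$ bounded by $P_1\cup P_2$ contains no $(P_1\cup P_2)$-obstruction $W\subseteq U$.
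\end{clm}
\begin{proof}
Take a counterexample with $|W|$ minimum. By Lemma~\ref{twopaths} and symmetry, some $x\in W$ has two non-adjacent neighbours in $P_1$. Let $s$ and $t$ be its first and last neighbours on $P_1$. Obtain $P_1'$ from $P_1$ by replacing the subpath from $s$ to $t$ by $sxt$.

The set $V(P_1\cup P_3)+x$ spans a theta and has at most $k-1$ vertices, so it is not central. By Claim~\ref{central}(a), applied to $V(\Theta)+x$ and the cycle $P_1'\cup P_3$, the theta $\Theta':=P_1'\cup P_2\cup P_3$ is central. So $\Theta'$ has at least $k$ vertices. Hence the replaced subpath is $swt$ for a single vertex $w$, and $P_1'$ is as long as $P_1$.

The path $sxt$ cuts the face containing $W$ into two parts. The part bounded by $xswt$ avoids $W$ by Corollary~\ref{short}. The other part is a face of $\Theta'$, and avoids $W$ by minimality. So $W=\{x\}$. The neighbourhood of $x$ in $P_1\cup P_2$ is crowded and meets $P_1$ only within $\{s,w,t\}$. Therefore $x$ also has two non-adjacent neighbours in $P_2$.

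Define $P_2'$ in the same way as $P_1'$. By symmetry, $P_2'$ is as long as $P_2$, and $V(P_2\cup P_3)+x$ is not central. By Claim~\ref{central}(a), applied to $\Theta'$ and the cycle $P_2'\cup P_3$, the set $B:=V(P_1'\cup P_2'\cup P_3)$ is central. Since $x$ lies on both $P_1'$ and $P_2'$, we have $|B|\leq k-1$.

A component of $G-B$ with a neighbour in the interior of $P_3$ has all its neighbours in $P_1'\cup P_3$, or all in $P_2'\cup P_3$. Each of $P_1'$ and $P_2'$ has an internal vertex other than $x$, so no component of $G-B$ is full. This contradicts Claim~\ref{central}(b).
\end{proof}

\begin{clm}\label{unclear}
Let $B$ be a central PMC with $k$ vertices, and let $D$ be a component of $G-B$ that is not clear. Then $B-v$ is a ring for some $v\in N(D)$.
\end{clm}
\begin{proof}
Let $S$ and $A$ be as in Lemma~\ref{shape}. By Corollary~\ref{short}, $|S|\geq6$. By Lemma~\ref{shape}(a) and Claim~\ref{theta}, any two vertices of $A$ are at distance at most 2 along $S$. If $A$ lies within three consecutive vertices, then Lemma~\ref{shape}(b) applies.

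The only other possibility is that $S$ is a 6-cycle $c_1\dots c_6$ and $A=\{c_1,c_3,c_5\}$. Then $A$ is not a union of two cliques, so $B\setminus S$ is a single vertex $u$, and $k=7$. By Corollary~\ref{short}, some $x\in D\cap U$ dominates $S$. The set $\{u,x,c_1,c_2,c_3\}$ spans a theta, so it is not central. Claim~\ref{central}(a) for the cycle $uc_1xc_3$ now shows that $B+x-c_2$ is central. Removing $c_4$ and $c_6$ in the same way, we find that $\{u,x,c_1,c_3,c_5\}$ is central. This set also spans a theta, contrary to Claim~\ref{central}(b).
\end{proof}

Take an optimal refined tree-decomposition of $H$. The components chosen by the haven pairwise touch, so by the Helly property of subtrees, some bag $B_0$ meets them all. Thus $B_0$ is a safe central PMC, and $|B_0|=k$ by Claim~\ref{central}(b). If $B_0$ is not a partial wheel, then it is tame by Lemma~\ref{shape}(c) and Claim~\ref{unclear}, and we are done.

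Call a ring \emph{critical} if it is safe, central and has $k-1$ vertices. By Claim~\ref{central}(c), we may now assume that a critical ring exists. Critical rings have the following property.
\begin{enumerate}[label=$(\dagger)$]
\item Let $C$ be a critical ring with sides $D$ and $\overline D$, and let $u\in D\cap U$ split $C$. Then $\overline D$ is clear, or some component of $D-u$ is a side of a critical ring.
\end{enumerate}
Indeed, $C+u$ is a safe central PMC. If $\overline D$ is not clear, then Claim~\ref{unclear} gives a ring $C+u-v$ with $v\in C$, which is critical by Claim~\ref{central}(c). Its side avoiding $v$ is a component of $G-(C+u)$ containing a neighbour of $u$, and so is a component of $D-u$.

First let $D$ be a smallest side of any critical ring. By Claim~\ref{step}(a) and $(\dagger)$, the opposite side is clear. So some critical ring has a clear side. Now choose a critical ring $C$ and a clear side $D$ of $C$ with $|D|$ minimum, and choose $u$ by Claim~\ref{step}(c). All components of $D-u$ are clear, so by minimality none is a side of a critical ring. By $(\dagger)$, $\overline D$ is clear as well. Hence $C+u$ is safe and tame in $U$.
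\end{proof}

\begin{thm}\label{triangulation}
Every 4-connected planar triangulation $G$ has an optimal tree-decomposition whose bags are sparse PMCs.
\end{thm}
\begin{proof}
Let $U$ be a region whose boundary rings are tame in $U$. We show by induction on $|U|$ that its torso $H$ has an optimal tree-decomposition whose bags are sparse PMCs of $G$. The theorem is the case $U=V(G)$.

Let $B$ be given by Lemma~\ref{key}. For each component $D$ of $G-B$ meeting $U$, let $U_D:=(D\cap U)\cup N(D)$. This is a proper subset of $U$ by (P2). The components of $G-U_D$ are the other side of the ring $N(D)$ and the components of $G-U$ contained in $D$. Since $U_D$ properly contains a ring, it is not itself a ring. So $U_D$ is a region, and its boundary rings are tame in $U$, hence in $U_D$.

The torso of $U_D$ is $H[U_D]$ with $N(D)$ made into a clique. It has treewidth at most $\tw(H)$ because $B$ is safe. Apply induction to each $U_D$, and join a bag containing $N(D)$ to a new bag $B$.
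\end{proof}

\subsection{General Planar Graphs}

As in~\cite{HHHW}, we pass to arbitrary planar graphs by a result of Biedl and Vel\'azquez.

\begin{lem}[{\cite[Lemma~1]{BV}}]\label{bv}
Every planar graph of treewidth at least 3 is a spanning subgraph of a planar triangulation with the same treewidth.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{planar}]
If $\tw(G)\leq3$, then any optimal tree-decomposition will do. Otherwise, by Lemma~\ref{bv}, we may assume that $G$ is a triangulation. Cut $G$ along its separating triangles into induced subgraphs, each of which is $K_4$ or a 4-connected triangulation. Use a single bag for each $K_4$, and Theorem~\ref{triangulation} for the other pieces. Every triangle of a piece lies in a bag, so these decompositions combine into an optimal tree-decomposition of $G$. The bounds follow from Lemma~\ref{layout}.
\end{proof}

\subsection{Lower Bound}

To force a given cycle into a bag, we attach a long helical tube to it. For $n\geq8$, let $M:=4n^2$. Take the graph on $\{1,\dots,M\}$ in which $i$ and $j$ are adjacent when $|i-j|\in\{1,n-1,n\}$. Each interval $C_i:=\{i,\dots,i+n-1\}$ induces a cycle. Add a vertex $z$ adjacent to all of the last cycle $C_{M-n+1}$.

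The smaller neighbours of $i+n$ are three consecutive vertices of $C_i$. Adding the vertices in order therefore gives a plane drawing in which $C_1$ bounds a face, all other faces are triangles, and every triangle bounds a face. A \emph{capped tube} is a 4-connected triangulation obtained by filling the face bounded by $C_1$, without adding a chord to $C_1$. The new vertices form the \emph{cap}.

\begin{lem}\label{tube}
In a capped tube $G$, no vertex of $\{1,\dots,i-2\}$ splits $C_i$. Every tree-decomposition of $G$ of width at most $n$ has a bag containing some $C_i$.
\end{lem}
\begin{proof}
A vertex $j\leq i-2$ has no neighbours in $C_i$ other than $j+n-1$ and $j+n$, and these two are adjacent.

For the second statement, we may assume that the decomposition is refined. By the standard separator property of tree-decompositions, there is a bag $B$ such that each component of $G-B$ contains at most $M/2$ of the vertices $1,\dots,M$. By Lemma~\ref{shape}, $B$ is connected. If $B$ met the cap, then it would avoid the path on $\{n^2+1,\dots,M\}$, which is too long. Similarly $z\notin B$. So $B$ lies in an interval of at most $n^2+1$ integers. The integers before this interval are in the component $D$ of $G-B$ containing the cap, and those after it are in the component containing $z$. By the choice of $B$, these components differ.

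The ring $N(D)$ has at most $n$ vertices. Each residue class modulo $n$ forms a path from $C_1$ to a neighbour of $z$, so $N(D)$ has exactly one vertex in each class. Hence the ring runs through the residues in cyclic order, by steps of $+1$ or $1-n$. The steps sum to zero, so exactly one equals $1-n$. Thus $N(D)=C_i$ for some $i$.
\end{proof}

\begin{thm}\label{lower}
There is a planar graph in which every optimal tree-decomposition has a bag of bandwidth at least 4.
\end{thm}
\begin{proof}
Let $\ell:=200$ and $n:=\ell^2$. Let $x_j:=1+j\ell$ for $0\leq j<\ell$, and let $y_0=y_\ell:=1$. In the face bounded by $C_1$, add new vertices $y_1,\dots,y_{\ell-1}$, the cycle $y_0y_1\dots y_\ell$, and the edges $x_jy_j$ for $0<j<\ell$. Together with $C_1$, these form a plane graph $J$ of girth $\ell$. Its inner faces are bounded by cycles of length at most $\ell+3$.

Fill each inner face, with boundary $w_1\dots w_f$, as follows. Draw 14 concentric cycles, each with vertices indexed modulo $14f$. Join vertex $p$ of each cycle to vertices $p$ and $p+1$ of the next. Join $w_j$ to vertices $14(j-1),\dots,14j$ of the outermost cycle, and add a vertex adjacent to all of the innermost cycle. Every triangle bounds a face, so the result is a capped tube $G$.

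A path through a filled face between non-adjacent vertices of its boundary has length more than 14. A path in $\{1,\dots,M\}$ with ends in $C_1$ reduces modulo $n$ to a walk in $C_1$ that is no longer. Also, $z$ is at distance more than 14 from $C_1$. So a path of length less than 14 in $G-y_j$ with ends in $J$ yields such a walk in $J-y_j$, for $0<j<\ell$. By the girth of $J$,
\begin{equation}\label{far}
x_j,\ y_{j-1},\ y_{j+1}\text{ are pairwise at distance at least 14 in }G-y_j.
\end{equation}

\emph{The treewidth of $G$ is at most $n$.} Use the bags $\{i,\dots,i+n\}$ and $C_{M-n+1}+z$ for the tube. Continue from $C_1$ with the bags $\{1,y_1,\dots,y_j\}\cup\{p:x_{j-1}\leq p\leq n\}$ for $j=1,\dots,\ell-1$. The boundary of each inner face of $J$ lies in one of these. Attach to it a bag consisting of this boundary and its filling, which has $197f+1\leq n+1$ vertices.

Now let $\DD$ be any optimal tree-decomposition of $G$. We may assume that it is refined.

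\emph{Some bag contains $C_1$.} By Lemma~\ref{tube}, there is a least $i$ such that $C_i$ lies in a bag. Suppose that $i>1$. By Lemma~\ref{next} and Corollary~\ref{split}, some bag is $C_i+u$, where $u$ splits $C_i$ and lies in the side containing the cap. The neighbours in $C_1\setminus\{1\}$ of any vertex of the cap form a clique. So $u=i-1$ by Lemma~\ref{tube}, contrary to the choice of $i$.

\emph{Some bag is a partial wheel around some $y_j$.} Root the tree at a bag containing $C_1$. The \emph{top} of a vertex is the node nearest the root whose bag contains it. Among $y_1,\dots,y_{\ell-1}$, choose $y_j$ whose top $t$ is deepest. Then $t$ is not the root, since the root bag has at most one vertex outside $C_1$. Let $B$ be the bag at $t$, let $B'$ be the bag at its parent, and let $S:=B\cap B'$. The vertices with top $t$ are those of $B\setminus S$, and none of them is in $C_1$. By the choice of $t$, if $y_i\in B\setminus S$ then all neighbours of $y_i$ in $J$ belong to $B$.

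Let $D$ be the component of $G-B$ containing a vertex of $B'\setminus B$. Then $N(D)\subseteq S$, and (P1) for $B'$ gives $N(D)=S$. So Lemma~\ref{shape}(a) applies to $B$ and $S$. Suppose that $B\setminus S\neq\{y_j\}$. Then the neighbours of $y_j$ in $S$ form a clique containing $x_j$, so $y_{j-1},y_{j+1}\in B\setminus S$. But now the proper subpath $y_{j-1}y_j$ has the non-adjacent neighbours $x_{j-1},x_j\in S$, a contradiction. Hence $B=S+y_j$.

\emph{This bag has bandwidth at least 4.} By \eqref{far}, the vertices $x_j,y_{j-1},y_{j+1}$ cut the ring $S$ into three arcs, each with at least 13 internal vertices. Suppose that $G[B]$ has a layout of bandwidth at most 3, with $y_j$ at 0. The ends of the arcs lie in $[-3,3]$, and each arc has a vertex outside $[-6,6]$. By symmetry, two arcs reach beyond position 6. Each of them has at least two internal vertices in positions $\{4,5,6\}$, which is impossible.
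\end{proof}

\section{Extensions}\label{sec:ext}

This section proves Theorems~\ref{genus} and~\ref{classes}. In both proofs, we order the vertices so that each has few earlier neighbours, and take the decomposition from Lemma~\ref{ordered}. The next lemma, which holds in every graph, is used to bound the number of later neighbours in a bag.

\begin{lem}\label{pointer}
Let $(B_x:x\in V(T))$ be as in Lemma~\ref{ordered}. Let $L$ be a non-empty set of later neighbours of a vertex $v$, and suppose that $L$ lies in a bag. Then there is a bag $B\supseteq L$ such that, for every component $D$ of $G-(B+v)$, some connected set disjoint from $D+v$ dominates $L\cap N(D)$.
\end{lem}
\begin{proof}
Suppose that for each node $x$ with $L\subseteq B_x$, the conclusion fails for a component $D_x$ of $G-(B_x+v)$.

If there were a vertex $a\in L\setminus N(D_x)$, then by $(\ast)$, the union of $\{a\}$ and the components of $G-(B_x+v)$ containing a neighbour of $a$ would be a suitable connected set. So $D_x$ dominates $L$. Let $D'$ be the component of $G-B_x$ containing $D_x$. If $v\in D'$, then Lemma~\ref{second} applied to $D'$ would give a suitable connected set. So $v\notin D'$ and $D_x=D'$.

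Hence all bags meeting $D_x$ lie in one component of $T-x$. Let $f(x)$ be the neighbour of $x$ in that component. Then $L\subseteq N(D_x)\subseteq B_{f(x)}$, so $f$ can be iterated. As $T$ is a finite tree, $f(f(x))=x$ for some $x$. Now $D_{f(x)}$ dominates $L$ and is disjoint from $D_x+v$, a contradiction.
\end{proof}

\subsection{Graphs on Surfaces}

Let $G$ have Euler genus $g$, and let $\tau:=2g+2$. By Euler's formula, a bipartite minor of $G$ with $p\geq3$ vertices has at most $2(p+g-2)$ edges. In particular, a set dominated by each of three disjoint connected sets has at most $\tau$ vertices.

\begin{lem}\label{private}
Let $L,Z\subseteq X\subseteq V(G)$, where $Z$ is connected and dominates $L$. Suppose that any two vertices of $L$ are joined by a path with no internal vertex in $X$. Then $|L|\leq\tau+2$, or $|L\setminus N(D)|\leq\tau$ for some component $D$ of $G-X$.
\end{lem}
\begin{proof}
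If $L$ is a clique, then $Z$ and any two vertices of $L$ each dominate the rest of $L$, so $|L|\leq\tau+2$. Otherwise, take a minimal family of components of $G-X$ such that every non-adjacent pair in $L$ is dominated by a member. Let $D$ be a member. By minimality, some non-adjacent pair $\{a,b\}\subseteq L$ is dominated by $D$ and by no other member.

Add to $\{a\}$ the members other than $D$ that contain a neighbour of $a$, and do the same for $b$. This gives two disjoint connected sets that avoid $Z$. Both dominate $L\setminus N(D)$, as does $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
By Euler's formula, every non-empty subgraph of $G$ has a vertex of degree at most $g+5$. Order $V(G)$ so that each vertex has at most $g+5$ earlier neighbours, and apply Lemma~\ref{ordered}.

Let $L$ be a non-empty set of later neighbours of a vertex $v$, all in one bag, and take $B$ from Lemma~\ref{pointer}. For each component $D$ of $G-(B+v)$, the set $L\cap N(D)$ is dominated by $D$, by $\{v\}$, and by a third connected set disjoint from both. So $|L\cap N(D)|\leq\tau$. By $(\ast)$, Lemma~\ref{private} applies with $X=B+v$ and $Z=\{v\}$, and gives $|L|\leq2\tau$. Thus every bag has maximum degree at most $\Delta:=2\tau+g+5=5g+9$.

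Now let $B$ be any bag, let $Z\subseteq B$ be connected, and let $L:=B\cap N(Z)$. By Lemma~\ref{bfs}, it suffices to show that $|L|\leq14g+20$. By Lemma~\ref{private}, we may assume that $|L\setminus N(D)|\leq\tau$ for a component $D$ of $G-B$. Take $c$ and $Y_c$ from Lemma~\ref{second}. If $c\notin Z$, then $D$, $Y_c$ and $Z$ are disjoint and dominate $L\cap N(D)$, so $|L|\leq2\tau$.

Suppose that $c\in Z$, and that $Z-c$ has $s$ components. Let $L'$ be the set of vertices of $L\cap N(D)$ with a neighbour in $Z-c$. Contracting $D$, $Y_c$ and the components of $Z-c$ gives a bipartite minor with $|L'|+s+2$ vertices and at least $3|L'|$ edges. Hence $|L'|\leq2s+2g$. The other vertices of $L\cap N(D)$ are adjacent to $c$, which also has at least $s$ neighbours in $Z$. Therefore
\[|L|\leq\tau+(2s+2g)+(\Delta-s)\leq\tau+2g+2\Delta=14g+20.\qedhere\]
\end{proof}

\subsection{Excluded Twin-Planar Minors}

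Let $\Gamma_r$ be the $r\times r$ grid with two new vertices, each adjacent to the whole first row. This graph is twin-planar. Conversely, every twin-planar graph is a minor of some $\Gamma_r$. Indeed, deleting the two twins leaves a plane graph with all their neighbours on the outer face. Approximating the drawing in a fine grid gives a minor model in which the branch sets of these neighbours reach the first row.

A model of a grid is \emph{$L$-rooted} if each branch set of its first row contains a vertex of $L$. We fix one such vertex in each, and call these the \emph{roots}. If two disjoint connected sets avoid the model and dominate the same $r$ roots, then merging columns gives a $\Gamma_r$ minor.

We use the following theorem of Marx, Seymour and Wollan, whose paper also contains the definition of a tangle.

\begin{thm}[{\cite[(1.2)]{MSW}}]\label{msw}
For every $h$ there is $\theta\geq h$ with the following property. Let $\mathcal T$ be a tangle of order at least $\theta$ in a graph $G$, and let $R$ be a set of $h$ vertices. Suppose that no separation in $\mathcal T$ of order less than $h$ has $R$ in its small side. Then $G$ has an $R$-rooted model of the $h\times h$ grid.
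\end{thm}

\begin{lem}\label{grid}
For all $r$ and $q$ there is $m=m(r,q)$ with the following property. Let $G$ have no $\Gamma_r$ minor, and let $B\subseteq V(G)$ satisfy \eqref{irr} for every separation. Let $Z$ be a connected set with $|Z\setminus B|\leq1$ that dominates a set $L\subseteq B$ with $|L|\geq m$. Then, for some component $D$ of $G-(B\cup Z)$, the set $D\cup(L\cap N(D))$ contains an $L$-rooted model of the $q\times q$ grid.
\end{lem}
\begin{proof}
Since $\Gamma_r$ is an apex graph, we may increase $q$ so that $\Gamma_r$ is a minor of the $q\times q$ grid with a universal vertex added. Take $\theta$ from Theorem~\ref{msw} with $h:=2q^2$, and let $m:=3\theta$.

Let $G':=G-(B\setminus L)$. Given a separation $(A_1,A_2)$ of $G'$, add $B\setminus L$ to both sides and apply \eqref{irr}. This shows that
\[\min\{|L\cap A_1|,\,|L\cap A_2|\}\leq|A_1\cap A_2|.\]
So each separation of $G'$ of order less than $\theta$ has exactly one side with fewer than $\theta$ vertices of $L$. No three such sides cover $L$, so they are the small sides of a tangle. The number of vertices of $L$ in a small side is at most the order of the separation. Hence Theorem~\ref{msw} applies to any $h$ vertices of $L$, and gives an $L$-rooted model of the $h\times h$ grid in $G'$. At most one vertex of $G'$ is in $Z$, so $G'-Z$ has an $L$-rooted model of the $q^2\times q^2$ grid.

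Divide this grid into $q\times q$ blocks. If the model of every block met $L$, then contracting the blocks and $Z$ would give a $\Gamma_r$ minor. So the model of some block avoids $L$, and therefore lies in a component $D$ of $G-(B\cup Z)$. For each column of this block, the branch sets above the block in that column form a connected set meeting $L$. Extend the top branch set of the column by a shortest path to $L$ through this set. The path lies in $D$ except for its last vertex, so we obtain the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
(3)$\Rightarrow$(1). Choose $r$ with $\Gamma_r\notin\GG$. By Mader's theorem~\cite{Mader} that graphs excluding a fixed minor have bounded average degree, there is $d$ such that every $G\in\GG$ has an ordering in which each vertex has at most $d$ earlier neighbours. Apply Lemma~\ref{ordered} to this ordering.

Suppose that some bag contains a set $L$ of $m(r,r)$ later neighbours of a vertex $v$. Take $B$ from Lemma~\ref{pointer}, and then $D$ from Lemma~\ref{grid} with $Z=\{v\}$. The set $\{v\}$ and the connected set provided by Lemma~\ref{pointer} are disjoint, avoid the grid model, and dominate its roots. This gives a $\Gamma_r$ minor, a contradiction. So every bag has maximum degree at most $\Delta:=m(r,r)+d$.

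Let $q:=(r+1)\Delta$. Suppose that a bag $B$ has a connected subset $Z$ such that $L:=B\cap N(Z)$ has at least $m(r,q)$ vertices. Take $D$ and a rooted grid model from Lemma~\ref{grid}, and take $c$ and $Y_c$ from Lemma~\ref{second}. At most $\Delta$ roots are adjacent to $c$, and the others have a neighbour in $Z-c$. Since $Z-c$ has at most $\Delta$ components, one of them dominates $r$ roots. This component and $Y_c$ are disjoint and avoid the model, and $Y_c$ dominates all the roots. Again we have a $\Gamma_r$ minor. By Lemma~\ref{bfs}, every bag therefore has bandwidth less than $m(r,q)$.

(1)$\Rightarrow$(2). Maximum degree is at most twice the bandwidth.

(2)$\Rightarrow$(3). For each $n\geq8$, we find a twin-planar graph in which every optimal tree-decomposition has a bag of maximum degree at least $n$. Let $G_0$ be the capped tube whose cap is a single vertex $z_1$, and obtain $G$ by adding a twin $z_2$ of $z_1$. The bags $C_1+z_1$, $C_1+z_2$, $\{i,\dots,i+n\}$ and $C_{M-n+1}+z$ show that $\tw(G)\leq n$.

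Consider any optimal tree-decomposition of $G$. By Lemma~\ref{tube} applied to $G_0$, there is a least $i$ such that $C_i$ lies in a bag. Suppose that $i>1$, and let $D:=\{z_1,z_2,1,\dots,i-1\}$. Lemma~\ref{next} gives a bag $C_i+u$, with $u\in D$, such that no component of $D-u$ dominates $C_i$. Both $D-z_1$ and $D-z_2$ are connected and dominate $C_i$, so $u\notin\{z_1,z_2\}$. By Corollary~\ref{split}, $u$ splits $C_i$ in $G_0$. Thus $u=i-1$ by Lemma~\ref{tube}, contrary to the choice of $i$.

So $C_1$ lies in a bag. Lemma~\ref{next}, applied to the full component $\{z_1\}$ of $G-C_1$, shows that $C_1+z_1$ is a bag. In this bag, $z_1$ has degree $n$.
\end{proof}

\end{document}
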